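\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs}
\usepackage{mathpazo}
\usepackage{geometry}

\newcommand{\mgn}{\mathcal M_{g,n}}
\newcommand{\mgnb}{\overline{\mathcal M}_{g,n}}
\newcommand{\TT}{\mathcal T}
\newcommand{\TTb}{\overline{\mathcal T}}
\DeclareMathOperator{\sys}{sys}
\newcommand{\syst}{\sys_T}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spn}{Span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tw}{tw}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{convention}{Convention}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\title{A short proof of Chen's Morse theorem on moduli of curves}
\author{Claude}
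\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C.~Chen showed that certain exponential averages $\syst$ of the lengths of simple closed geodesics are Morse functions on the moduli space $\mgnb$ of stable curves, and described their critical points, indices and Weil-Petersson gradient flow. We give a short proof of the whole theorem. In the interior, one directional derivative confines the critical points to balls of radius $O(T)$, and one rescaling gives their existence, uniqueness and index together. Regularity at the boundary comes from a trace formula with positive terms. The flow preserves the strata because it is Lipschitz and commutes with Dehn twists.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The moduli space $\mgn$ of smooth curves and its Deligne-Mumford compactification $\mgnb$ can be viewed as spaces of hyperbolic surfaces. Lengths of closed geodesics then supply natural functions on which to try Morse theory.

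The first candidate is the \textit{systole} function $\sys$, the length of a shortest closed geodesic. Following work of Schmutz Schaller \cite{Sch99}, Akrout \cite{Akr03} proved that it is a topological Morse function on $\mgn$ whose critical points are the \textit{eutactic} surfaces (Definition \ref{eutactic}). It is not differentiable, however, and it vanishes on the entire boundary. Chen \cite{Che23} removed both defects with the following functions.

\begin{definition*}
Let $0<T<1$. For $X\in\mgnb$ with $s\ge0$ nodes, set
$$\syst(X)=-T\log\Big(s+\sum_{\gamma}e^{-l_\gamma(X)/T}\Big),$$
where $\gamma$ runs over the simple closed geodesics of $X$.
\end{definition*}

\begin{convention}
We assume $N:=3g-3+n\ge1$. As in \cite{Che23}, a Morse function is a $C^2$ function with nondegenerate critical points, and these notions are read in orbifold charts. The thrice-punctured sphere counts as a critical point of index $0$ in $\mathcal M_{0,3}$.
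\end{convention}

The purpose of this paper is to give a simpler proof of Chen's theorem, which has four parts. Each holds for all $T>0$ below a threshold depending only on $(g,n)$.

\begin{main}[Part I]
The function $\syst$ is Morse on $\mgnb$, for the differential structure given by the nodal charts of Section \ref{extension}.
\end{main}

The second part locates the critical points in the open stratum.

\begin{main}[Part II]
There is a bijection $p\mapsto p_T$ from the eutactic points of $\mgn$ to the critical points of $\syst$ in $\mgn$ such that $d_{WP}(p,p_T)<CT$, with $C$ independent of $T$. In particular $p_T\to p$ as $T\to0^+$. The index of $p_T$ is the eutactic rank of $p$.
\end{main}

The third reduces the other strata to smaller moduli spaces.

\begin{main}[Part III]
Let $X\in\mgnb$ be a nodal surface, and let $X_i\in\mathcal M_i$ be the components of the complement of its nodes. Then $X$ is critical for $\syst$ on $\mgnb$ if and only if every $X_i$ is critical for $\syst$ on $\mathcal M_i$. If so, $\ind(X)=\sum\ind(X_i)$.
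\end{main}

In the last part, the gradient at a point is taken in the Weil-Petersson metric of the stratum containing that point.

\begin{main}[Part IV]
The downward Weil-Petersson gradient flow of $\syst$ is defined for all time and is continuous on $\mgnb$. Every flow line remains in one stratum. As $t\to-\infty$ it converges to a critical point of that stratum, and as $t\to+\infty$ it converges to a critical point of that stratum or of its boundary.
\end{main}

The only earlier proof we know is that of \cite{Che23}. It obtains existence of critical points from a fan decomposition and a degree computation, and uniqueness from Hessian estimates and an index count. It excludes other critical points by separate case analyses near eutactic, semi-eutactic and biased surfaces. Here all of this is replaced by Lemma \ref{localize} and Theorem \ref{local}, which apply at an arbitrary surface. At the boundary we use elementary trigonometry in place of expansions of the Weil-Petersson connection. This also shows that $\syst$ is $C^k$ for any given $k$ once $T$ is small. For the flow, the behavior along the strata is deduced from a global Hessian bound.

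Several ingredients come from earlier work. From \cite{Che23} we keep the splitting into major and minor subspaces, the scale $T$, the limiting equation on the major subspace, and Lemma \ref{thin} with its argument. The use of convexity where first derivatives give no information goes back to \cite{Sch99,Akr03}. Smoothings with the same critical data were constructed in \cite{GR97} for minima of functions in general position. Computing a length as a trace along a right-angled path is classical; see \cite[\S3.5]{Mon26} for its recent use by Anantharaman and Monk. Inequality \eqref{evi} is a two-sided form of the evolution variational inequality of \cite{AGS08}. The proof quotes only the background results of Section \ref{prelim} and standard trigonometry, and no result of \cite{Che23} or \cite{Akr03}.

The paper is organized as follows. Section \ref{prelim} collects the background, and Section \ref{functions} recalls eutacticity and bounds the derivatives of $\syst$. Part II is proved in Section \ref{interior}, Parts I and III in Section \ref{extension}, and Part IV in Section \ref{flow}. A list of notation appears at the end.

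\section{Preliminaries}
\label{prelim}

\subsection{Teichm\"uller space and its completion}
Let $\TT$ be the Teichm\"uller space of type $(g,n)$ and $\Mod$ the mapping class group. The augmented Teichm\"uller space $\TTb$ consists of the marked stable surfaces, and is stratified by the set of nodes. Gradients $\nabla$, Hessians $\nabla^2$ and the distance $d=d_{WP}$ refer to the $\Mod$-invariant Weil-Petersson metric.

\begin{theorem}[Masur \cite{Mas76}, Wolpert \cite{Wol87,Wol03}]
\label{completion}
Each exponential map of $\TT$ is a diffeomorphism from its domain onto $\TT$, and geodesics minimize length. The metric completion of $\TT$ is $\TTb$, and $\TTb/\Mod$ is the compact space $\mgnb$. Each stratum is a product of Teichm\"uller spaces and, with the product Weil-Petersson metric, embeds isometrically in $\TTb$.
\end{theorem}

A \textit{curve} is an isotopy class of unoriented, essential, non-peripheral simple closed curves. On $\TTb$ we put $l_\gamma=0$ if the curve $\gamma$ is a node and $l_\gamma=\infty$ if it crosses a node. Then, on all of $\TTb$,
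$$\syst=-T\log Z_T,\qquad Z_T:=\sum_\gamma e^{-l_\gamma/T},$$
where the sum is over all curves. The letter $C$ denotes constants that are independent of $\gamma$ and, unless we say otherwise, of $T$.

\subsection{Geodesic-length functions}
We use the following standard facts; see \cite{Bus92}. The systole is bounded above on $\TT$, and $\{\sys\ge\epsilon\}$ is compact in $\mgn$ for each $\epsilon>0$ (Mumford). Given $L$ and a compact subset of $\TT$, only finitely many curves have length at most $L$ somewhere on that subset. If $\beta$ and $\gamma$ cross, the collar lemma gives $\sinh\frac{l_\beta}2\sinh\frac{l_\gamma}2\ge1$, and hence
\begin{equation}
\label{collar}
l_\beta\ge e^{-l_\gamma}.
\end{equation}

\begin{theorem}[Wolpert \cite{Wol87,Wol08}, Riera \cite{Rie05}]
\label{wolpert}
For every curve $\gamma$, the function $l_\gamma$ is real analytic on $\TT$, its Hessian is positive definite, and
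$$\|\nabla l_\gamma\|^2\le C\big(l_\gamma+l_\gamma^2e^{l_\gamma/2}\big),\qquad \|\nabla^2l_\gamma\|\le C\big(1+l_\gamma e^{l_\gamma/2}\big).$$
If $\beta$ and $\gamma$ are disjoint or equal, then $\langle\nabla l_\beta,\nabla l_\gamma\rangle\ge\frac2\pi l_\beta\delta_{\beta\gamma}$.
\end{theorem}

We only need the upper bounds in the weak form $\|\nabla l_\gamma\|,\|\nabla l_\gamma\|^2,\|\nabla^2l_\gamma\|\le Ce^{l_\gamma}$. They will be combined with a well-known count.

\begin{lemma}
\label{count}
Uniformly on $\TT$, at most $Ce^L$ curves have length at most $L$. Consequently, for $T\le\frac13$ and $\lambda\ge0$,
\begin{equation}
\label{tail}
\sum_{l_\gamma\ge\lambda}e^{(1-1/T)l_\gamma}\le Ce^{(3-1/T)\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\epsilon_0$ so small that the points of injectivity radius less than $\epsilon_0$ form disjoint collars and cusp neighborhoods. Except for at most $N$ cores of collars, every simple closed geodesic meets the remaining thick part. By area, the thick part is covered by boundedly many $\epsilon_0$-balls centered in it. So each of these geodesics of length at most $L$ is freely homotopic to a loop of length at most $L+2\epsilon_0$ based at one of the centers. The lifts of a center to $\mathbb H^2$ are at least $2\epsilon_0$ apart, so, by area again, there are at most $Ce^L$ classes of such loops. It follows that $\sum_\gamma e^{-2l_\gamma}\le C$, which gives \eqref{tail}.
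\end{proof}

\section{The systole and the $\syst$ functions}
\label{functions}

\subsection{Eutacticity}
For $p\in\TT$, let $S(p)$ be the finite set of shortest closed geodesics of $p$. They are simple, since $N\ge1$.

\begin{definition}
\label{eutactic}
The \textit{major subspace} at $p$ is $V=\spn\{\nabla l_\gamma(p):\gamma\in S(p)\}$. The point $p$ is \textit{eutactic} if $0$ lies in the interior, relative to $V$, of the convex hull of these gradients. Equivalently,
$$\sum_{\gamma\in S(p)}a_\gamma\nabla l_\gamma(p)=0\quad\text{for some } a_\gamma>0.$$
Its \textit{eutactic rank} is $\dim V$.
\end{definition}

\subsection{Derivatives of $\syst$}
\begin{lemma}
\label{bounded}
For $T\le\frac13$, the function $\syst$ is $C^2$ on $\TT$, and there is $K=K(T)$ such that $\|\nabla\syst\|\le K$ and $\|\nabla^2\syst\|\le K$ on all of $\TT$.
\end{lemma}

\begin{proof}
By Theorem \ref{wolpert},
\begin{equation}
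\label{term}
e^{-l_\gamma/T}+\|\nabla e^{-l_\gamma/T}\|+\|\nabla^2e^{-l_\gamma/T}\|\le CT^{-2}e^{(1-1/T)l_\gamma}.
\end{equation}
For $T<\frac13$, inequality \eqref{tail} shows that the series $Z_T$ converges in $C^2$ on compact sets. The count in Lemma \ref{count} gives the same for $T=\frac13$. Taking $\lambda=0$ in \eqref{tail} bounds $\nabla Z_T$ and $\nabla^2Z_T$ on $\TT$. Finally, $Z_T\ge e^{-\sys/T}$ is bounded away from $0$.
\end{proof}

Note that $\syst$ and $Z_T$ have the same critical points, and that at such a point
\begin{equation}
\label{hessians}
\nabla^2\syst=-\frac{T}{Z_T}\nabla^2Z_T.
\end{equation}

\section{Critical points of $\syst$ in $\mgn$}
\label{interior}

Fix any point $p\in\TT$, eutactic or not, and let $S(p)=\{\gamma_1,\dots,\gamma_r\}$. We work in normal coordinates $x\in T_p\TT$ and write $D$ for differentiation in these coordinates. The functions $h_i=l_{\gamma_i}-\sys(p)$ satisfy
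$$h_i(0)=0,\qquad Dh_i(x)=v_i+H_ix+O(|x|^2),$$
where $v_i=\nabla l_{\gamma_i}(p)$ and $H_i$ is symmetric and positive definite.

Choose $\delta>0$ and a closed ball $U$ about $p$ on which $|h_i|\le\delta$ for all $i$ and $l_\gamma\ge\sys(p)+2\delta$ for all $\gamma\notin S(p)$. Put
$$F_T:=e^{\sys(p)/T}Z_T=\sum_{i=1}^re^{-h_i/T}+R_T.$$
By \eqref{tail} and \eqref{term}, for small $T$,
\begin{equation}
\label{remainder}
\|R_T\|_{C^2(U)}\le CT^{-2}e^{-2\delta/T}\le e^{-\delta/T}.
\end{equation}

\subsection{Localization}
\begin{lemma}
\label{localize}
If $\rho$ is large enough and $T<1/\rho$, then every critical point $x$ of $\syst$ with $|x|<1/\rho$ satisfies $|x|\le\rho T$.
\end{lemma}

\begin{proof}
Otherwise there are $T_k\to0$ and critical points $x_k\to0$ of $F_{T_k}$ with $|x_k|/T_k\to\infty$. We may assume that $x_k/|x_k|$ converges to a unit vector $u$. Pair the equation $DF_{T_k}(x_k)=0$ with the fixed vector $u$, and divide by $\sum_je^{-h_j(x_k)/T_k}\ge e^{-\delta/T_k}$. By \eqref{remainder},
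\begin{equation}
\label{average}
\Big|\sum_iw_{i,k}\langle Dh_i(x_k),u\rangle\Big|\le T_k,\qquad\text{where } w_{i,k}=\frac{e^{-h_i(x_k)/T_k}}{\sum_je^{-h_j(x_k)/T_k}}.
\end{equation}
Let $\mu=\min_i\langle v_i,u\rangle$.

Suppose $\mu<0$. Since $h_i(x_k)/|x_k|\to\langle v_i,u\rangle$ and $|x_k|/T_k\to\infty$, we have $w_{i,k}\to0$ unless $\langle v_i,u\rangle=\mu$. So the sum in \eqref{average} tends to $\mu\ne0$, a contradiction.

Suppose $\mu\ge0$. Then there is $c>0$ such that, for all $i$ and all large $k$,
$$\langle Dh_i(x_k),u\rangle=\langle v_i,u\rangle+|x_k|\big(\langle H_iu,u\rangle+o(1)\big)\ge c|x_k|.$$
Now \eqref{average} gives $c|x_k|\le T_k$, again a contradiction.
\end{proof}

\subsection{Existence, uniqueness and index}
\begin{theorem}
\label{local}
There are an open neighborhood $U_p$ of $p$ and $\rho>0$ such that the following holds for all small $T$. If $p$ is not eutactic, $\syst$ has no critical point in $U_p$. If $p$ is eutactic, it has exactly one, $p_T$. This point is nondegenerate of index $\dim V$, and $d(p,p_T)\le\rho T$.
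\end{theorem}

\begin{proof}
Let $P$ be the orthogonal projection onto the \textit{minor subspace} $V^\perp$, and let $\Lambda_T=(1-P)+T^{-1}P$. Define
$$G_T(y)=-T\Lambda_T(DF_T)(Ty)=\sum_ie^{-h_i(Ty)/T}\Lambda_T(Dh_i)(Ty)-T\Lambda_T(DR_T)(Ty).$$
Thus $G_T(y)=0$ exactly when $Ty$ is critical. Since $Pv_i=0$, Taylor's formula and \eqref{remainder} show that, as $T\to0$, the maps $G_T$ converge in $C^1$ on bounded sets to
$$G_0(y)=\sum_ie^{-\langle v_i,y\rangle}(v_i+PH_iy).$$
Write $y=y'+y''\in V\oplus V^\perp$ and $a_i=e^{-\langle v_i,y'\rangle}$. The equation $G_0(y)=0$ is the triangular system
\begin{equation}
\label{system}
\sum_ia_iv_i=0,\qquad PH(y'+y'')=0,\qquad\text{where } H=\sum_ia_iH_i.
\end{equation}

If $p$ is not eutactic, the first equation has no solution. Take $\rho$ as in Lemma \ref{localize} and $U_p=\{|x|<1/\rho\}$. For small $T$ the map $G_T$ has no zero in $\{|y|\le\rho\}$, so $U_p$ contains no critical point.

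Let $p$ be eutactic. The first equation says that $y'$ is a critical point of the function $\sum_ie^{-\langle v_i,y'\rangle}$ on $V$. Its Hessian $Q=\sum_ia_iv_i\otimes v_i$ is positive definite on $V$. The function is also proper, because eutacticity gives, for each nonzero $y'\in V$, an $i$ with $\langle v_i,y'\rangle<0$. So the first equation has exactly one solution $y'$. The second then has exactly one solution $y''$, since $PH$ is positive definite on $V^\perp$. At this unique zero $y_0$ of $G_0$,
\begin{equation}
\label{jacobian}
DG_0(y_0)=\begin{pmatrix}-Q&0\\ *&PH|_{V^\perp}\end{pmatrix},
\end{equation}
which is invertible. Take $\rho>|y_0|$ as in Lemma \ref{localize} and $U_p=\{|x|<1/\rho\}$. By $C^1$ convergence and the inverse function theorem, for small $T$ the map $G_T$ has exactly one zero $y_T$ in $\{|y|\le\rho\}$, and $y_T\to y_0$. So $p_T=Ty_T$ is the only critical point in $U_p$.

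Let $M_T=-T^2D^2F_T(p_T)$. By \eqref{hessians}, this is a positive multiple of the Hessian of $\syst$ at $p_T$. The symmetric matrix $\Lambda_T^{1/2}M_T\Lambda_T^{1/2}$ has the same signature as $M_T$, and it is conjugate to $\Lambda_TM_T=DG_T(y_T)$. Its eigenvalues therefore converge to those of \eqref{jacobian}, of which $\dim V$ are negative and the rest are positive.
\end{proof}

\subsection{Short geodesics}
\begin{lemma}
\label{thin}
There is $\epsilon>0$ such that, for every $T\le\frac15$ and every curve $\beta$, we have $\langle\nabla\syst,\nabla l_\beta\rangle>0$ at all points of $\TT$ where $l_\beta\le\epsilon$.
\end{lemma}

\begin{proof}
Let $l=l_\beta\le\frac12$, so that $\|\nabla l_\beta\|\le C$ and $le^l<1$. In the sum
$$Z_T\langle\nabla\syst,\nabla l_\beta\rangle=\sum_\gamma e^{-l_\gamma/T}\langle\nabla l_\gamma,\nabla l_\beta\rangle,$$
the curves that do not cross $\beta$ contribute at least $\frac2\pi le^{-l/T}$, by Theorem \ref{wolpert}. The others have $l_\gamma\ge\log(1/l)$ by \eqref{collar}, so by \eqref{tail} they contribute at most $Cl^{1/T-3}$ in absolute value. The ratio of the second bound to the first is $Cl^{-4}(le^l)^{1/T}\le Cle^{5l}$, which is less than $1$ for small $l$.
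\end{proof}

\subsection{Proof of Part II}
By Lemma \ref{thin}, all critical points lie in $\{\sys\ge\epsilon\}$. By Mumford compactness, this set is covered by the $\Mod$-translates of finitely many neighborhoods $U_p$ from Theorem \ref{local}. Take $T$ small enough for all of them. Every critical point is then a translate of $p_T$ for one of the eutactic centers $p$.

Let $q$ be any eutactic point. By Theorem \ref{local} it is a limit of critical points $q_T$. Hence $\sys(q)\ge\epsilon$, and after a translation $q$ lies in one of our sets $U_p$. Whenever $q\in U_p$, we have $q_T\in U_p$ for small $T$. This forces $p$ to be eutactic and $q_T=p_T$, and letting $T\to0$ gives $q=p$.

So the eutactic points are exactly the translates of the eutactic centers, and each is isolated. As there are finitely many orbits, their mutual distances are bounded below. Let $C$ exceed the finitely many constants $\rho$. For small $T$, the balls of radius $CT$ about the eutactic points are disjoint, each contains exactly one critical point, and together they contain all critical points. The resulting bijection is $\Mod$-equivariant, so it descends to $\mgn$. By Theorem \ref{local}, the critical points are nondegenerate and have the stated indices. \qed

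\section{Extension to the boundary}
\label{extension}

\subsection{Nodal charts}
Fix a pants decomposition $\{\alpha_1,\dots,\alpha_N\}$ with Fenchel-Nielsen coordinates $(l_i,\tau_i)$, and put
$$\theta_i=2\pi\tau_i/l_i,\qquad z_i=l_i^{1/2}e^{\sqrt{-1}\theta_i}.$$
A point $z\in\mathbb C^N$ determines a marked stable surface up to Dehn twists about the $\alpha_i$. Its nodes are the $\alpha_i$ with $z_i=0$. Small open subsets of these copies of $\mathbb C^N$ are the \textit{nodal charts} of $\mgnb$.

This is the differential structure of \cite[\S6]{Che23}, with twists measured as angles. The charts there use $l_i$ rather than $l_i^{1/2}$ when $\alpha_i$ is not a node, which is a smooth change of variable. We verify every assertion in all nodal charts, so the transition maps play no role.

\subsection{Lengths in a nodal chart}
\begin{lemma}
\label{lengths}
Let $\Omega=\{0<l_i\le R,\ |\theta_i|\le R\text{ for all }i\}\subset\TT$.

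(1) For each $L$, only finitely many curves have length at most $L$ somewhere in $\Omega$.

(2) Let $\sigma\subset\{1,\dots,N\}$, and let $\gamma$ be disjoint and distinct from every $\alpha_i$ with $i\in\sigma$. Then $l_\gamma$ is a smooth function of $(l_i^2)_{i\in\sigma}$ and $(l_i,\theta_i)_{i\notin\sigma}$, including at points where some $l_i$ with $i\in\sigma$ vanish.

(3) On $\Omega$, the partial derivatives of $l_\gamma$ of order at most $k$, in the real and imaginary parts of $z$, are bounded by $Ce^{\kappa l_\gamma}$. Here $\kappa$ depends only on $k$, and $C$ may also depend on $R$.
\end{lemma}

\begin{proof}
The curves $\alpha_i$ have length $|z_i|^2$, so we may assume that $\gamma$ is not one of them. The pants curves cut $\gamma$ into $m\ge1$ simple arcs. Sliding its endpoints, we deform the $j$-th arc to a simple geodesic perpendicular to the boundary of its pair of pants, of length $d_j$. Thus $\sum d_j\le l_\gamma$. The curve $\gamma$ is homotopic to the path that follows the $j$-th perpendicular and then moves a signed distance $t_j$ along a pants curve $\alpha_{i(j)}$, for $j=1,\dots,m$. Multiplying the corresponding translations along two orthogonal axes gives
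\begin{equation}
\label{trace}
2\cosh\frac{l_\gamma}2=\tr\prod_{j=1}^m
\begin{pmatrix}\cosh\frac{d_j}2&\sinh\frac{d_j}2\\[2pt] \sinh\frac{d_j}2&\cosh\frac{d_j}2\end{pmatrix}
\begin{pmatrix}e^{t_j/2}&0\\[2pt] 0&e^{-t_j/2}\end{pmatrix}.
\end{equation}
When expanded, the right side is a sum of $2^m$ positive terms.

Consider a pair of pants with cuffs of lengths $a,b,c$, where $0$ stands for a cusp. There are two kinds of simple perpendicular. We compute their lengths with the hexagon and pentagon formulas \cite[Chapter 2]{Bus92}. The seam between the cuffs $a$ and $b$ has length $d$ given by
\begin{equation}
\label{seam}
\sinh^2\frac d2=\frac{\cosh\frac c2+\cosh\frac{a-b}2}{2\sinh\frac a2\sinh\frac b2}.
\end{equation}
The perpendicular from the cuff $a$ to itself has its feet at some distance $\xi$ on either side of the foot of that seam. Its length satisfies $\sinh\xi\sinh\frac d2=\cosh\frac b2$ and $\sinh(\frac a2-\xi)\sinh\frac d2=\cosh\frac c2$, whence
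\begin{equation}
\label{loop}
\sinh\frac d2=\frac{\cosh\frac b2}{\sinh\xi},\qquad
\tanh\xi=\frac{\sinh\frac a2\cosh\frac b2}{\cosh\frac c2+\cosh\frac a2\cosh\frac b2}.
\end{equation}
In particular $\xi/a$ is smooth and positive for all $a,b,c\ge0$. The two seam feet on a cuff are antipodal, and the twist is the displacement between seam feet on the two sides of a pants curve. Therefore
\begin{equation}
\label{data}
\sinh\frac{d_j}2=\frac{q_j}{\sqrt{l_{i(j-1)}l_{i(j)}}},\qquad t_j=\pm\tau_{i(j)}+\frac{n_j}2\,l_{i(j)}+\xi_j,
\end{equation}
with $j$ read modulo $m$. Here $q_j>0$ and $\xi_j$ belong to a finite list, independent of $\gamma$, of smooth functions of $(l_i)\in[0,\infty)^N$. The $n_j$ are integers, and by continuity they do not depend on the point of $\TT$.

If $\gamma$ does not cross $\alpha_i$, then $\tau_i$ does not occur in these formulas, and $l_i$ occurs only through $\cosh\frac{l_i}2$, a smooth function of $l_i^2$. The formulas remain valid when $l_i=0$, and the trace is still greater than $2$. This proves (2).

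On $\Omega$, the numbers $d_j$ are bounded below by a positive constant, by \eqref{data}. Hence so is $l_\gamma$, and $m\le Cl_\gamma$. The term of \eqref{trace} that uses the larger entry of every diagonal matrix is at least $\prod_j\sinh(d_j/2)e^{|t_j|/2}$, so $\sum|t_j|\le Cl_\gamma$. Together with \eqref{collar} and \eqref{data}, this gives
\begin{equation}
\label{sizes}
m\le Cl_\gamma,\qquad 1/l_{i(j)}\le e^{l_\gamma},\qquad |n_j|\le Ce^{2l_\gamma}.
\end{equation}
The sequence of oriented perpendiculars and the integers $n_j$ determine $\gamma$, so (1) follows.

For (3), call a quantity \textit{moderate} if it has a bound of the form stated there. By \eqref{data}, each of $\log\sinh\frac{d_j}2$ and $\log\cosh\frac{d_j}2$ differs from $-\frac12\log(l_{i(j-1)}l_{i(j)})$ by one of finitely many smooth functions on $\mathbb C^N$. The derivatives of $\log l_i$ and $\theta_i$ of orders $1,\dots,k$ are $O(|z_i|^{-k})$. So, by \eqref{sizes}, the logarithm of each term of \eqref{trace} has moderate derivatives of these orders. Each derivative of a term is thus at most a moderate multiple of that term. The terms are positive, so the same holds for their sum $2\cosh\frac{l_\gamma}2$, which is itself moderate. Since $l_\gamma$ is bounded away from $0$, the chain rule gives (3).
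\end{proof}

\subsection{Regularity and the normal Hessian}
\begin{theorem}
\label{regular}
Let $k\ge2$. For $T$ below a threshold depending only on $k$, the function $Z_T$ is $C^k$ on $\mathbb C^N$. Let $p\in\mathbb C^N$ and $\sigma=\{i:p_i=0\}$, and write $z=(z',z'')$ with $z'=(z_i)_{i\in\sigma}$. Then, at $p$,
$$\partial_{z'}Z_T=0,\qquad \partial_{z'}\partial_{z''}Z_T=0,\qquad \partial^2_{z'}Z_T=-\frac2TI,$$
the derivatives being taken in real coordinates.
\end{theorem}

\begin{proof}
Choose a smooth $\chi$ supported in $[-1,1]$ with $\sum_{j\in\mathbb Z}\chi(t-j)=1$. Put $\psi_j(t)=\chi(t-j)e^{-t/T}$ and $\psi_j(\infty)=0$. Then
$$Z_T=\sum_{j\ge0}Y_j,\qquad Y_j:=\sum_\gamma\psi_j(l_\gamma).$$
Each $Y_j$ is $\Mod$-invariant, and so is a function of $z$. Near $p$, the curves crossing a node of $p$ are too long to contribute to $Y_j$, by \eqref{collar}. By parts (1) and (2) of Lemma \ref{lengths}, only finitely many other curves contribute, and
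\begin{equation}
\label{flat}
Y_j-\sum_{i\in\sigma}\psi_j(|z_i|^2)\quad\text{is, near $p$, a smooth function of $z''$ and $(|z_i|^4)_{i\in\sigma}$.}
\end{equation}
As $p$ is arbitrary, $Y_j$ is smooth on $\mathbb C^N$.

On a bounded open set, Lemma \ref{count} and Lemma \ref{lengths}(3) give
$$\|Y_j\|_{C^k}\le Ce^{(1+k\kappa-1/T)j},$$
where $C$ may depend on $T$ but not on $j$. Indeed, they give this bound where all $z_i\ne0$, and it extends by continuity. So $\sum Y_j$ converges locally in $C^k$ when $1/T>1+k\kappa$.

By \eqref{flat}, every first or second derivative of $Y_j-\sum_{i\in\sigma}\psi_j(|z_i|^2)$ that involves $z'$ vanishes at $p$. Summing over $j$, the same is true of $Z_T-\sum_{i\in\sigma}e^{-|z_i|^2/T}$. The three identities follow.
\end{proof}

\subsection{Proof of Parts I and III}
Take $T$ small enough for Theorem \ref{regular} with $k=2$, and for Section \ref{interior} in each of the finitely many types of component that occur in $\mgnb$. Since $Z_T>0$, the function $\syst$ is $C^2$ on $\mgnb$.

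Let $X$ have $s\ge0$ nodes and components $X_i$. In a nodal chart at $X$, the variables $z''$ are coordinates on the product of the Teichm\"uller spaces of the components, and on the stratum $z'=0$ we have
\begin{equation}
\label{product}
Z_T=s+\sum_iZ_T(X_i).
\end{equation}
A thrice-punctured sphere contributes no variable and no term. By Theorem \ref{regular} and \eqref{product}, $X$ is critical if and only if every $X_i$ is. In that case \eqref{hessians} shows that the Hessian of $\syst$ at $X$ is
$$\frac{2}{Z_T(X)}I_{2s}\ \oplus\ \bigoplus_i\frac{Z_T(X_i)}{Z_T(X)}\nabla^2\syst(X_i).$$
The first block is positive definite, and the others are nondegenerate by Section \ref{interior}. So $X$ is nondegenerate, of index $\sum\ind(X_i)$. \qed

\section{The Weil-Petersson gradient flow}
\label{flow}

Fix $T$ small enough for all of the above, and write $f=\syst$. This is a continuous $\Mod$-invariant function on $\TTb$. On each stratum, $\nabla f$ denotes the gradient of the restriction of $f$, which is a $C^1$ vector field. Let $K$ be as in Lemma \ref{bounded}.

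\begin{theorem}
\label{lipschitz}
There is a continuous $\Mod$-equivariant flow $(\phi_t)_{t\in\mathbb R}$ on $\TTb$ that preserves every stratum and whose orbits are the integral curves of $-\nabla f$. It satisfies $d(\phi_tx,\phi_ty)\le e^{K|t|}d(x,y)$.
\end{theorem}

\begin{proof}
Let $x(t)$ be an integral curve of $-\nabla f$ in $\TT$, and let $y\in\TT$. By Theorem \ref{completion} and the first variation formula, $\frac{d}{dt}\frac12d(x(t),y)^2=\langle\nabla f,\exp_{x(t)}^{-1}y\rangle$. Taylor's formula along the geodesic from $x(t)$ to $y$ then gives
\begin{equation}
\label{evi}
\Big|\frac{d}{dt}\frac12d(x(t),y)^2+f(x(t))-f(y)\Big|\le\frac K2d(x(t),y)^2.
\end{equation}
For two integral curves $x(t)$ and $y(t)$, add this to the inequality with their roles exchanged. The values of $f$ cancel, and Gronwall's inequality yields
\begin{equation}
\label{gronwall}
e^{-K|t|}d(x(0),y(0))\le d(x(t),y(t))\le e^{K|t|}d(x(0),y(0)).
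\end{equation}

Suppose a maximal integral curve $x(t)$ in $\TT$ ends at a finite time, positive or negative. Its speed is at most $K$, so it converges to a point of $\TTb$, which must have a node $\beta$. The Dehn twist $\tw_\beta$ fixes this point but no point of $\TT$. Hence $y(t)=\tw_\beta x(t)$ is an integral curve with $y(0)\ne x(0)$ and $d(x(t),y(t))\to0$, contradicting \eqref{gronwall}. So the flow $\phi_t$ on $\TT$ exists for all time.

By \eqref{gronwall} and the bound on the speed, $\phi_t$ extends to a continuous equivariant flow on the completion $\TTb$, with the same Lipschitz bounds. Equivariance implies that $x$ and $\phi_tx$ have the same stabilizer. The nodes of a point are exactly the curves whose Dehn twists fix it. Hence $\phi_t$ preserves every stratum.

It remains to identify the flow on a boundary stratum $\mathcal S$. An orbit $x(t)$ in $\mathcal S$ is a Lipschitz curve, so it is differentiable almost everywhere. After integration over any time interval, \eqref{evi} extends by continuity to all orbits and all points $y$ in $\TTb$. Thus \eqref{evi} holds at each time of differentiability, for all $y\in\mathcal S$. Take $y=\exp_{x(t)}u$, using the exponential map of the isometrically embedded stratum $\mathcal S$. We get
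$$\big|\langle\dot x(t),u\rangle+f(\exp_{x(t)}u)-f(x(t))\big|\le\frac K2|u|^2$$
for all small $u$. So $\dot x=-\nabla f(x)$ almost everywhere, and hence everywhere, since $x$ is Lipschitz and $\nabla f$ is continuous on $\mathcal S$.
\end{proof}

\begin{proof}[Proof of Part IV]
The flow of Theorem \ref{lipschitz} descends to a continuous flow on the compact space $\mgnb$. By Theorem \ref{regular}, the zeros of $\nabla f$ are exactly the critical points of $f$, and by Part I these are finite in number. Along all other orbits $f$ strictly decreases. Each of the two limit sets of an orbit is nonempty, connected and invariant, and $f$ is constant on it. It is therefore a single critical point, which lies in the closure of the stratum of the orbit.

By \eqref{product}, the part of $\nabla f$ tangent to the factor of a component $X_i$ is a positive multiple of $\nabla\syst(X_i)$. Apply Lemma \ref{thin} to the components, with one $\epsilon$ for all types. It shows that any length lying in $(0,\epsilon]$ increases as $t$ decreases. So for $t\le0$ the systoles of the components stay bounded away from $0$. By Mumford compactness, the limit as $t\to-\infty$ lies in the stratum itself.
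\end{proof}

\section*{Notation}
\begin{center}
\begin{tabular}{rp{10.5cm}}
\toprule
$\TT$, $\TTb$, $N$ & Teichm\"uller space, its completion, its complex dimension\\
$l_\gamma$, $S(p)$ & geodesic-length function, set of shortest geodesics of $p$\\
$Z_T$ & the sum $\sum_\gamma e^{-l_\gamma/T}$, so that $\syst=-T\log Z_T$\\
$v_i$, $H_i$ & gradients and Hessians at $p$ of the shortest lengths\\
$V$, $P$ & major subspace, projection onto the minor subspace $V^\perp$\\
$G_T$, $G_0$ & rescaled gradient and its limit (Theorem \ref{local})\\
$z_i$ & nodal coordinate $l_i^{1/2}e^{\sqrt{-1}\theta_i}$\\
$K$, $\phi_t$ & bound in Lemma \ref{bounded}, downward gradient flow\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
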